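\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Frac{\operatorname{Frac}}
\def\id{\operatorname{id}}
\def\ord{\operatorname{ord}}
\def\trdeg{\operatorname{trdeg}}
\def\adim{\operatorname{adim}}
\def\sadim{\operatorname{sadim}}
\def\tdim{\operatorname{tdim}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\dto{\dashrightarrow}

\begin{document}

\title{On invariant rational functions and heights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi$ be a dominant rational self-map of a variety $X$ over an algebraically closed field of any characteristic.
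Bell, Moosa and Satriano proved that the stabilised algebraic dimension of $(X,\phi)$ equals its translation dimension.
A short proof of this theorem is given.
The norm of a polynomial whose roots are invariant functions is shown, by Gauss's lemma, to define a projective image of $X$ on which $\phi$ becomes an automorphism fixing an ample numerical class.
No use is made of families of rational maps or of Weil's regularisation theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field of arbitrary characteristic.
A {\em rational dynamical system} $(X,\phi)$ consists of an irreducible quasi-projective variety $X$ and a dominant rational map $\phi:X\dto X$, both over~$k$.
A function $f\in k(X)$ is {\em invariant} if $f\circ\phi=f$.
The invariant functions form a field, whose transcendence degree over~$k$ is the {\em algebraic dimension} $\adim(X,\phi)$.

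A product can have invariant functions although its factors have only constant ones.
If $\lambda\in k^\times$ is not a root of unity, for instance, then $x\mapsto\lambda x$ preserves no nonconstant function on the line, while $(x,y)\mapsto(\lambda x,\lambda y)$ preserves $x/y$.
Bell, Moosa and Satriano~\cite{bms} showed that an algebraic group is always responsible.
Their result compares the following two quantities.

\begin{definition}
The {\em stabilised algebraic dimension}, $\sadim(X,\phi)$, is the largest value taken by
$$\adim(X\times Y,\phi\times\psi)-\adim(Y,\psi)$$
for a rational dynamical system $(Y,\psi)$.
\end{definition}

\begin{definition}
A system $(Z,g)$ is {\em translational}, and $g$ is a {\em translation}, if $g$ is given by a $k$-point of an algebraic group (not necessarily connected) acting faithfully on~$Z$.
The {\em translation dimension}, $\tdim(X,\phi)$, is the largest dimension of a translational system $(Z,g)$ for which there is a dominant rational map $q:X\dto Z$ that is {\em equivariant}, meaning that $q\circ\phi=g\circ q$.
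\end{definition}

Our purpose is to give a simpler proof of the main theorem of~\cite{bms}, which is Theorem~\ref{thm:main} below:

\begin{theorem*}[Bell--Moosa--Satriano]
Every rational dynamical system over $k$ satisfies $\sadim(X,\phi)=\tdim(X,\phi)$.
\end{theorem*}

We also recover the two consequences drawn in~\cite{bms}, as Corollaries~\ref{cor:max} and~\ref{cor:square}.
The first no longer requires a separate argument about finite covers.

\begin{corA}
Up to birational equivalence, the systems with $\sadim(X,\phi)=\dim X$ are exactly the translational ones.
\end{corA}

\begin{corB}
One has $\sadim(X,\phi)>0$ precisely when $(X\times X,\phi\times\phi)$ has a nonconstant invariant function.
\end{corB}

The substance of the Theorem is the inequality $\sadim\leq\tdim$.
In~\cite{bms} one enlarges $k$ to an uncountable field, specialises invariant functions on $X\times Y$ at very general points of~$Y$, and uses a series of lemmas on quotients of linear spaces in field extensions to obtain an image of $(X,\phi)$ whose iterates lie in one algebraic family.
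The graphs of these iterates are then confined to finitely many components of a Hilbert scheme, their closure is given a birational group law, and Weil's regularisation theorem~\cite{weil} is applied.
The last part follows Cantat~\cite{cantat}; see Yang~\cite{yang} for a detailed treatment in all characteristics.
The only other approach we know is that of Kamensky and Moosa~\cite{km}, in characteristic zero.
They construct model-theoretic binding groups for the fixed-field-internal systems of Chatzidakis and Hrushovski~\cite{ch}, and deduce Corollary~B and a form of Corollary~A.
They too obtain a regular action from Weil's theorem.

We instead write down the variety on which the group acts, and the iterates of $\phi$ play no part in this inequality.
The idea is that an identity $\theta(\phi(x),\psi(y))=\theta(x,y)$ forces $\theta(\phi(x),y)$ and $\theta(x,y)$ to have the same degree in~$x$, with respect to every polarisation of every model of~$X$.
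Taking a norm down to a purely transcendental subfield of $k(Y)$, and reading off coefficients, eliminates~$y$.
What is left is a map $p:X\dto\PP^N$ such that $p\circ\phi$ and $p$ have the same degrees.
On the Stein factorisation of such a map, $\phi$ induces an automorphism fixing an ample numerical class, and these automorphisms classically form an algebraic group (Fact~\ref{fact:aut}).
Beyond that fact, which is the only place where a Hilbert scheme enters, the proof needs just Gauss's lemma and the basic properties of intersection numbers.
For the opposite inequality, an explicit formula replaces the appeal in~\cite{bms} to Rosenlicht's theorem.

The individual tools are old.
The degrees above are the usual heights over function fields~\cite[Chapter~3]{lang}.
The norm is a rudimentary Chow form, and does the job that canonical bases do in the model-theoretic literature.
Lemma~\ref{lem:num} is a weak version of a criterion of Kleiman~\cite[Theorem~9.6.3]{kleiman}.
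What appears to be new is their use to bypass regularisation.

Section~\ref{sect:ad} expresses the gain in algebraic dimension as a transcendence degree.
Section~\ref{sect:tr} proves that $\sadim\geq\tdim$ and gives a criterion, in terms of heights, for the existence of a translational image.
Section~\ref{sect:proof} verifies the criterion and deduces the Theorem and the Corollaries.

\bigskip
\section{Algebraic dimension}
\label{sect:ad}

\noindent
All we need about algebraic dimension is one lemma.
It combines two standard facts of difference algebra, also used in~\cite[Lemmas~2.4 and~4.1]{bms}.

\begin{lemma}
\label{lem:count}
Suppose $(X,\phi)$ and $(Y,\psi)$ are rational dynamical systems, and $L=k(Y)$.
For $m\geq1$, let $C_m\subseteq k(X\times Y)$ be the field of functions invariant under $(\phi\times\psi)^m$.
Then
$$\adim(X\times Y,\phi\times\psi)-\adim(Y,\psi)=\trdeg(LC_m/L).$$
In particular, $\sadim(X,\phi)\leq\dim X$.
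\end{lemma}

\begin{proof}
Let $\rho=(\phi\times\psi)^*$.
Each $f\in C_m$ is a root of $\prod_{i=0}^{m-1}(T-\rho^if)\in C_1[T]$, so we may assume $m=1$.
The left-hand side is $\trdeg(C_1/L_0)$, where $L_0=C_1\cap L$.
It therefore suffices to show that $C_1$ and $L$ are linearly disjoint over~$L_0$.

If they are not, take a shortest nontrivial relation $\sum a_ic_i=0$ with $a_i\in L$ and with $c_i\in C_1$ linearly independent over~$L_0$, and scale it so that $a_1=1$.
The relation $\sum(\rho a_i-a_i)c_i=0$ is shorter, hence trivial.
So every $a_i$ lies in $L_0$, a contradiction.
\end{proof}

\bigskip
\section{Translations}
\label{sect:tr}

\noindent
From now on we fix a rational dynamical system $(X,\phi)$ and set
$$F:=k(X),\qquad \sigma:=\phi^*:F\to F,\qquad r:=\dim X.$$
Our results are trivial for a point, so we assume $r\geq1$.

\medskip
\subsection{Invariant functions from translations}
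The function $x/y$ of the Introduction has an analogue for every translation.
A little care is needed because the group may be disconnected, whereas $Y$ has to be irreducible.

\begin{proposition}
\label{prop:lower}
$\sadim(X,\phi)\geq\tdim(X,\phi)$.
\end{proposition}

\begin{proof}
Let $q:(X,\phi)\dto(Z,g)$ be dominant and equivariant, with $g$ a point of an algebraic group $G$ acting on~$Z$.
Replacing $G$ by the closure of $\langle g\rangle$, we may assume that it is commutative.
Among the closed subgroups $[m]G:=\{a^m:a\in G\}$, for $m\geq1$, choose a minimal one, $Y=[m]G$.
Then $[\ell]Y=Y$ for all $\ell\geq1$.
Taking $\ell$ to be the number of components of $Y$ shows that $Y$ is connected, hence irreducible.
Taking $\ell=m$ gives $u\in Y(k)$ with $u^m=g^m$.

Define $\psi:Y\to Y$ and $\alpha:X\times Y\dto Z$ by
$$\psi(y)=uy,\qquad \alpha(x,y)=y^{-1}\cdot q(x).$$
Since $u^m=g^m$, we have $\alpha\circ(\phi\times\psi)^m=\alpha$.
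So $\alpha^*k(Z)\subseteq C_m$, in the notation of Lemma~\ref{lem:count}.
The map $(x,y)\mapsto(\alpha(x,y),y)$ is dominant, being $q\times\id$ followed by an automorphism of $Z\times Y$.
Hence $\trdeg(LC_m/L)\geq\dim Z$, and Lemma~\ref{lem:count} gives $\sadim(X,\phi)\geq\dim Z$.
\end{proof}

\medskip
\subsection{Heights}
For a field $K\supseteq k$, write $K(X):=\Frac(F\otimes_kK)$.
We extend $\sigma$ to $K(X)$ by letting it fix~$K$.
Likewise, we extend any $k$-embedding $\iota:K\to K'$ to $\iota:K(X)\to K'(X)$ by letting it fix~$F$.
Then $\iota\sigma=\sigma\iota$.
These maps are applied to polynomials coefficientwise.

A {\em polarised model} of $X$ is a pair $(V,A)$, where $V$ is a normal projective variety with function field $F$, and $A$ is an ample divisor on~$V$.
As $k$ is algebraically closed, $V_K$ is normal and integral, with function field $K(X)$.
The {\em degree} of a prime divisor $D$ of $V_K$ is the intersection number $\deg D:=A_K^{r-1}\cdot D$, computed over~$K$.

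\begin{definition}
Suppose $Q$ is a nonzero polynomial over $K(X)$, in any number of variables.
Its {\em height} with respect to $(V,A)$ is
$$h_K(Q):=-\sum_D\ord_D(Q)\deg D,$$
where $D$ runs over the prime divisors of $V_K$, and $\ord_D(Q)$ is the least order along $D$ of a coefficient of~$Q$.
\end{definition}

For example, $h_K(T-\theta)$ is the degree of the divisor of poles of~$\theta$.
Given a tuple of variables $t=(t_1,\dots,t_e)$, we call a nonzero $P\in F[t][T]$ {\em primitive} if no irreducible element of $F[t]$ divides it.

\begin{lemma}
\label{lem:height}
The following hold for every polarised model $(V,A)$.
\begin{itemize}
\item[(a)]
$h_K(QQ')=h_K(Q)+h_K(Q')$, and $h_K(a)=0$ for $a\in K(X)^\times$.
\item[(b)]
$h_{K'}(\iota Q)=h_K(Q)$ for every $k$-embedding $\iota:K\to K'$.
\item[(c)]
If $P\in F[t][T]$ is primitive then $h_{k(t)}(P)=h_k(P)$.
Here $P$ is viewed on the left as a polynomial in $T$ over $k(t)(X)=F(t)$, and on the right as a polynomial in $t,T$ over~$F$.
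\item[(d)]
If $P$ is a polynomial over $F$ with nonzero coefficients $a_0,\dots,a_N$, and $p=[a_0:\dots:a_N]$ is a morphism $V\to\PP^N$, then $h_k(P)=p^*\OO(1)\cdot A^{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a).
Each $\ord_D$ is additive on products by Gauss's lemma, and principal divisors have degree zero.

(b).
The map $V_{K'}\to V_K$ induced by $\iota$ is flat, so a prime divisor $D'$ of $V_{K'}$ dominates either $V_K$ or a prime divisor $D$ of~$V_K$.
In the first case $\ord_{D'}(\iota Q)=0$.
In the second, $\ord_{D'}(\iota Q)=e_{D'}\ord_D(Q)$, where $e_{D'}$ is the multiplicity of $D'$ in the scheme $D\otimes_{K,\iota}K'$.
The degree of a projective scheme is unchanged by any extension of the ground field, separable or not.
So $\sum e_{D'}\deg D'=\deg D$, the sum being over those $D'$ that dominate~$D$, and (b) follows.

(c).
Let $K=k(t)$, and again consider the two kinds of prime divisor of~$V_K$.
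Those that dominate $V$ are height one primes of $F\otimes_kK$, which is a localisation of~$F[t]$.
They are thus given by irreducible elements of $F[t]$, and contribute nothing to $h_K(P)$ because $P$ is primitive.
The others are the $D_K$, for $D$ a prime divisor of~$V$.
We have $\deg D_K=\deg D$.
Moreover, the order along $D_K$ of an element of $F[t]$ is the least order along $D$ of its coefficients, since $D_K$ is integral with function field $k(D)(t)$.
These divisors therefore contribute exactly $h_k(P)$.

(d).
The subsheaf of $F$ generated by $a_0,\dots,a_N$ is invertible and isomorphic to $p^*\OO(1)$.
It is the sheaf associated to the divisor $-\sum_D\ord_D(P)D$.
\end{proof}

\medskip
\subsection{Recognising translations}
We write $\equiv$ for numerical equivalence, that is, equality of degrees on all curves.
The algebraic group will come from the following classical result.

\begin{fact}
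\label{fact:aut}
Suppose $H$ is an ample line bundle on a projective variety $Z$ over~$k$.
The automorphisms $g$ of $Z$ with $g^*H\equiv H$ are the $k$-points of an algebraic group acting faithfully on~$Z$.
\end{fact}

See~\cite[Theorem~2.10]{brion}; we recall the reason.
By Grothendieck~\cite{groth}, the automorphisms of $Z$ are represented by a group scheme that is open in the Hilbert scheme of $Z\times Z$.
The condition $g^*H\equiv H$ selects a subgroup that is a union of connected components.
The Euler characteristic of a line bundle depends only on its numerical class~\cite[Theorem~9.6.3]{kleiman}, so the graphs of these $g$ all have the Hilbert polynomial $\chi\big((H\otimes g^*H)^{\otimes m}\big)=\chi(H^{\otimes 2m})$.
The subgroup is therefore of finite type, and one gives it the reduced structure.

To apply this we need to know that heights detect numerical equivalence.

\begin{lemma}
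\label{lem:num}
Suppose $\Delta$ is a Cartier divisor on a normal projective variety $V$ of dimension~$r$.
Assume that $b^*\Delta\cdot A^{r-1}=0$ whenever $b:V'\to V$ is a birational morphism with $V'$ normal and projective, and $A$ is ample on~$V'$.
Then $\Delta\equiv0$.
\end{lemma}

\begin{proof}
For $r=1$ this is the hypothesis, so let $r\geq2$.
Given an irreducible curve $C\subseteq V$, let $b:V'\to V$ be the normalised blow-up of~$C$, so that $B:=b^{-1}(C)$ is an effective Cartier divisor.
Let $A$ be very ample on~$V'$.
For all large $m$ the divisor $mA+B$ is ample, and so $b^*\Delta\cdot(mA+B)^{r-1}=0$.
The coefficient of $m^{r-2}$ yields
$$b^*\Delta\cdot A^{r-2}\cdot B=0.$$
Cutting $B$ by $r-2$ general members of $|A|$ gives an effective $1$-cycle.
This cycle meets every fibre of $B\to C$, as those fibres have dimension at least $r-2$.
It therefore pushes forward to a positive multiple of~$C$, and $\Delta\cdot C=0$ by the projection formula.
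\end{proof}

Here is the criterion.

\begin{proposition}
\label{prop:criterion}
Suppose $P$ is a nonzero polynomial over $F$ such that $h_k(\sigma P)=h_k(P)$ for every polarised model of~$X$.
Let $a_0,\dots,a_N$ be its nonzero coefficients, and let $E$ be the relative algebraic closure of $k(a_1/a_0,\dots,a_N/a_0)$ in~$F$.
Then there are a translational system $(Z,g)$ and a dominant equivariant map $q:(X,\phi)\dto(Z,g)$ with $q^*k(Z)=E$.
\end{proposition}

\begin{proof}
Let $p=[a_0:\dots:a_N]:X\dto\PP^N$, and let $Z$ be the normalisation in $E$ of the closure of the image of~$p$.
Then $p=j\circ q$, where $j:Z\to\PP^N$ is finite and $q:X\dto Z$ is induced by $E\subseteq F$.
The line bundle $H:=j^*\OO(1)$ is ample.

Choose a normal projective model $V$ of $X$ on which both $q_1:=q$ and $q_2:=q\circ\phi$ are morphisms.
The maps $j\circ q_1$ and $j\circ q_2$ are given by the coefficients of $P$ and of $\sigma P$ respectively.
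So the hypothesis, together with Lemmas~\ref{lem:height}(d) and~\ref{lem:num}, gives $q_1^*H\equiv q_2^*H$.

Let $W\subseteq Z\times Z$ be the image of $(q_1,q_2)$, with its surjective projections $\pi_1,\pi_2:W\to Z$.
Every curve in $W$ is the image of a curve in~$V$, and hence
$$\pi_1^*H\equiv\pi_2^*H.$$
As $H$ is ample, a curve contracted by one projection would be contracted by both, which is impossible in $Z\times Z$.
So $\pi_1$ and $\pi_2$ are finite, and comparing top self-intersections gives $\deg\pi_1=\deg\pi_2$.
But $\pi_1$ makes $k(W)$ a finite extension of $E$ inside~$F$, so $\deg\pi_1=1$ by the definition of~$E$.
Since $Z$ is normal, both projections are isomorphisms.

Thus $g:=\pi_2\circ\pi_1^{-1}$ is an automorphism of $Z$ with $g\circ q=q\circ\phi$ and $g^*H\equiv H$.
It is a translation by Fact~\ref{fact:aut}.
\end{proof}

\bigskip
\section{The proof}
\label{sect:proof}

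\noindent
Invariant functions on $X\times Y$ live over $k(Y)$, while Proposition~\ref{prop:criterion} asks for a polynomial over~$F$.
A norm takes us from one to the other.

\begin{lemma}
\label{lem:norm}
Suppose $L$ is an extension of finite degree $d$ of the rational function field $K=k(t)=k(t_1,\dots,t_e)$, and $Q\in L(X)[T]$ is nonzero.
Then there is a nonzero $P\in F[t,T]$, divisible by $Q$ in $L(X)[T]$, such that for every polarised model of~$X$,
$$h_k(P)=d\,h_L(Q)\qquad\text{and}\qquad h_k(\sigma P)=d\,h_L(\sigma Q).$$
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of~$L$.
List the $K$-embeddings of $L$ in $\Omega$ as $\iota_1,\dots,\iota_d$, repeating each as many times as the inseparable degree of $L/K$, and put
$$R:=\prod_{i=1}^d\iota_iQ.$$
Since $L(X)=L\otimes_KK(X)$, this is the norm of $Q$ for the extension $L(X)/K(X)$.
So $R$ has coefficients in $K(X)=F(t)$.
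It is divisible by $Q$, because one of the $\iota_i$ is the inclusion.

Choose $a\in F(t)^\times$ such that $P:=aR$ is a primitive element of $F[t][T]$.
Parts (a)--(c) of Lemma~\ref{lem:height} give
$$h_k(P)=h_K(P)=h_K(R)=h_\Omega(R)=\sum_{i=1}^dh_\Omega(\iota_iQ)=d\,h_L(Q).$$
Polynomials over a field that have no common factor acquire none over a larger field.
Applying this to the embedding $\sigma:F\to F$, we see that $\sigma P$ is primitive too.
As $\sigma P=\sigma(a)\prod_i\iota_i(\sigma Q)$, the same computation gives $h_k(\sigma P)=d\,h_L(\sigma Q)$.
\end{proof}

\begin{theorem}
\label{thm:main}
$\sadim(X,\phi)=\tdim(X,\phi)$.
\end{theorem}

\begin{proof}
Let $n:=\sadim(X,\phi)$ be attained by $(Y,\psi)$.
In view of Proposition~\ref{prop:lower}, we have only to find a translational image of $(X,\phi)$ of dimension at least~$n$.

Let $L:=k(Y)$ and $\tau:=\psi^*:L\to L$, so that $\phi\times\psi$ acts on $k(X\times Y)=L(X)$ as~$\tau\sigma$.
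By Lemma~\ref{lem:count} there are $\theta_1,\dots,\theta_n\in L(X)$ that are fixed by $\tau\sigma$ and algebraically independent over~$L$.
Put
$$Q:=(T-\theta_1)\cdots(T-\theta_n).$$
For every polarised model, Lemma~\ref{lem:height}(b) applied to $\tau$ gives
$$h_L(\sigma Q)=h_L(\tau\sigma Q)=h_L(Q).$$
Choose a transcendence basis $t$ of $L$ over~$k$, and let $P\in F[t,T]$ be given by Lemma~\ref{lem:norm}.
Then $h_k(\sigma P)=h_k(P)$ for every polarised model.
So Proposition~\ref{prop:criterion} provides a dominant equivariant map from $(X,\phi)$ to a translational system $(Z,g)$, whose function field $E\subseteq F$ contains the ratios of the nonzero coefficients of~$P$.

Divided by one of these coefficients, $P$ becomes a nonzero polynomial in $T$ over $E(t)\subseteq EL$, and it vanishes at every~$\theta_i$.
The $\theta_i$ are therefore algebraic over~$EL$, and
\[
n\leq\trdeg(EL/L)\leq\trdeg(E/k)=\dim Z.\qedhere
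\]
\end{proof}

\begin{remark}
An example shows why relative algebraic closure and numerical equivalence appear.
Let $X=Y$ be a complex elliptic curve, let $\phi=\psi$ be addition of a nontorsion point, and take $\theta=\wp(x-y)$ and $t=\wp(y)$.
Then
$$P=\big(\wp(x)-t\big)^2\big(T-\wp(x-y)\big)\big(T-\wp(x+y)\big),$$
which by the addition formula is a polynomial of degree two in each of $\wp(x)$, $t$ and~$T$.
The ratios of its coefficients generate $\mathbb C(\wp(x))$, a field that $\sigma$ does not preserve.
Its relative algebraic closure gives $Z=X$, with $H$ of degree four.
Here $\phi^*H$ is numerically equivalent to~$H$, but not isomorphic to it.
\end{remark}

\begin{corollary}
\label{cor:max}
The system $(X,\phi)$ is birationally equivalent to a translational one exactly when $\sadim(X,\phi)=\dim X$.
\end{corollary}

\begin{proof}
If it is birationally translational then $\tdim(X,\phi)=\dim X$, and Theorem~\ref{thm:main} applies.
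Conversely, if $n=\dim X$ in the proof of that theorem, then $F$ is algebraic over~$E$.
As $E$ is relatively algebraically closed in~$F$, the map $X\dto Z$ is birational.
\end{proof}

For the last corollary, and only there, we use a consequence of Rosenlicht's theorem~\cite[Theorem~2]{ros}: an algebraic group acting on an irreducible variety has either a dense orbit or a nonconstant invariant rational function.
As in~\cite{bms}, the point is that the group is commutative.

\begin{corollary}
\label{cor:square}
One has $\sadim(X,\phi)>0$ precisely when $\adim(X\times X,\phi\times\phi)>0$.
\end{corollary}

\begin{proof}
If $\adim(X\times X,\phi\times\phi)>0$, then $\sadim(X,\phi)>0$ is witnessed by a point when $\adim(X,\phi)>0$, and by $(X,\phi)$ itself otherwise.

Suppose $\sadim(X,\phi)>0$.
Theorem~\ref{thm:main} gives a translational image $(Z,g)$ of positive dimension, and we may take the group $G\ni g$ to be commutative.
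If $G$ had a dense orbit on $Z\times Z$, it would have a dense orbit $Gz$ on~$Z$.
The stabiliser of $z$ would fix $Gz$ pointwise, and so be trivial by faithfulness.
Then $\dim G=\dim Z<\dim(Z\times Z)$, a contradiction.
Hence $Z\times Z$ carries a nonconstant $G$-invariant function, and its pullback to $X\times X$ is invariant under $\phi\times\phi$.
\end{proof}

\end{document}
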